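\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\SHG}{\mathcal{SH}^{G,S^1}(k)}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\HI}{\mathrm{HI}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bor}{\mathrm{b}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
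\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}

\title{Morel's connectivity theorems for finite group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Motivic homotopy theory over a field rests on F. Morel's theorems that motivic localization preserves connectivity and that stable homotopy sheaves are strictly $\A^1$-invariant \cite{Mor05,Mor12}.
Their geometric source is Gabber's presentation lemma \cite{Gab94}, by way of Gersten injectivity \cite{CTHK97}.
T. Bachmann proved a presentation lemma for the group of order two, deduced the stable theorems for this group, and predicted that many other groups would follow \cite{Bac23}.
F. Belfiori has since extended the lemma to cyclic groups of prime power order, and shown that it fails for every other finite abelian group, given enough roots of unity \cite{Bel26}.
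This leaves open for which groups the \emph{consequences} of the lemma hold.

We answer this question for all finite groups, over any field of characteristic zero.
Equivariant Gersten injectivity, stable connectivity, unstable connectivity and the $\A^1$-invariance of stable homotopy sheaves each hold \emph{if and only if every subgroup of $G$ is normal} (Theorem \ref{thm:main}).
So they hold for all abelian groups and for the quaternion group, and they fail for the symmetric group on three letters.
For an arbitrary finite group, stable connectivity holds up to a shift which is bounded in terms of the subgroup lattice alone.
This bound is attained by groups for which it is arbitrarily large (Theorem \ref{thm:shift}).

In place of a presentation lemma we prove a vanishing theorem for the Borel equivariant cohomology of henselian local schemes, valid for every finite group (Theorem \ref{thm:borel}).
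For sheaves with transfers it comes from a rigidity argument with finite equivariant maps; rigidity for abelian groups was studied earlier, using curves, in \cite{HRO18}.
To remove the transfers we use theorems of Asok--Bachmann--Hopkins \cite{ABH23} and Levine \cite{Lev10}.
We need these over all finitely generated extensions of the base field, which is the main reason for assuming characteristic zero.
We do not treat positive characteristic, or groups of positive dimension.

\subsection*{Notation}
Throughout, $k$ is a field of characteristic $0$ and $G$ is a finite group.
We write $\Sm^G_k$ for the smooth quasi-projective $G$-schemes, with the equivariant Nisnevich topology, and $\SHG$ for the $\A^1$-invariant sheaves of spectra on it.
Presheaves are extended by continuity to essentially smooth schemes.
Homotopy sheaves are denoted $\upi_i$, and \emph{$n$-connective} means $(n-1)$-connected.

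An \emph{orbit} is a $G$-scheme $G\times_D\Spec L$, where $L/k$ is a finitely generated field with an action of a subgroup $D\subset G$.
Its \emph{inertia group}, well defined up to conjugacy, is the kernel $I$ of the action of $D$ on $L$.
A \emph{local $G$-scheme} is the henselization $U=X^h_{Gx}$ of some $X\in\Sm^G_k$ along the orbit of a point.
We write $u\subset U$ for its closed orbit and put $\tilde E(U)=\fib(E(U)\to E(u))$.

\section{Connectivity theorem}\label{sec:main}
We shall prove the following classification.
For $G=C_2$, properties (2)--(4) are \cite[Lemma 3.1, Proposition 3.2]{Bac23}.

\begin{theorem}\label{thm:main}
Let $k$ be a field of characteristic $0$ and $G$ a finite group.
The following are equivalent.
\begin{enumerate}
\item Every subgroup of $G$ is normal.
\item For every $E\in\SHG$ and every local $G$-scheme $U$, the map
\[ \pi_0E(U)\to\prod_O\pi_0E(O) \]
is injective. Here $O$ runs through the orbits of the generic points of the schemes $U^H$, for $H\subset G$.
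\item If $E$ is a connective Nisnevich sheaf of spectra on $\Sm^G_k$, then so is $L_\mot E$.
\item The standard $t$-structure on Nisnevich sheaves of spectra restricts to $\SHG$. (Its heart then consists of the strictly $\A^1$-invariant sheaves.)
\item For every $E\in\SHG$, the sheaf $\upi_0E$ is $\A^1$-invariant.
\item For every $n$, the functor $L_\mot$ preserves $n$-connective pointed Nisnevich sheaves of spaces on $\Sm^G_k$.
\end{enumerate}
\end{theorem}

Recall that the \emph{core} of a subgroup $H\subset D$ is the largest normal subgroup of $D$ contained in $H$.
Let $\nu(G)$ be the largest $r$ for which there are subgroups $H_0\subsetneq\dots\subsetneq H_r\subset D\subset G$ such that all the $H_j$ have the same core in $D$.
This number does not increase on passing to subgroups or quotients, and it vanishes exactly when every subgroup of $G$ is normal.

\begin{theorem}\label{thm:shift}
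Let $k$ be a field of characteristic $0$.
\begin{enumerate}
\item Let $G$ be any finite group and $E\in\SHG$. If $E(O)$ is connective for every orbit $O$, then $\upi_iE=0$ for $i<-\nu(G)$. In particular, $L_\mot$ lowers the connectivity of sheaves of spectra by at most $\nu(G)$.
\item For every $r\ge1$ there are a group $G$ with $\nu(G)=r$ and $X\in\Sm_k^G$ with $\upi_{-r}L_\mot\Sigma^\infty X_+\neq0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The groups in Theorem \ref{thm:main} are the finite Dedekind groups.
These are the abelian groups and the groups $Q_8\times C_2^a\times A$ with $A$ abelian of odd order.
No roots of unity are required in $k$.
\end{remark}

\begin{remark}
Normality matters because, for $H$ normal, the fixed space $V^H$ of a representation is an equivariant retract of $V$.
In contrast, let $S_3$ act on the plane by reflections, and let $t$ be a coordinate on a mirror.
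Invariant polynomials restrict to $k[t^2,t^3]$.
Thus $1+ct$ extends Nisnevich locally to an invariant function away from the origin, but at the origin it does so only if $c=0$.
Obstructions of this kind are not $\A^1$-invariant.
\end{remark}

The rest of this section contains preparations.
Let $X$ be a noetherian essentially smooth $G$-scheme.
A sheaf $E$ on $\Sm^G_k$ defines a sheaf $Y\mapsto E(Y\times_{X/G}X)$ on the small Nisnevich site of $X/G$, with stalks $E(X^h_{Gx})$.
This site has homotopy dimension $\le\dim X$ \cite[\S3.7.7]{Lur18}.
Hence, for sheaves of spaces as well as spectra,
\begin{equation}\label{eq:dim}
\text{if all $E(X^h_{Gx})$ are $n$-connective, then $E(X)$ is $(n-\dim X)$-connective.}
\end{equation}
Colimits of sheaves of spectra are computed sectionwise, so $L_\mot E(X)=|E(X\times\Delta^\bullet)|$.
If $E$ is a connective sheaf, this spectrum is $(-\dim X)$-connective by \eqref{eq:dim}; compare \cite[Proposition 3.2]{Bac23}.

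The \emph{homotopy $t$-structure} on $\SHG$ is the one generated by the objects $L_\mot\Sigma^\infty X_+$.
By what we just said, its connective objects have $(-\dim X)$-connective sections over every $X$.
Its truncations $\tau_{\le n}E$ are \emph{bounded above}, in the sense that their sections have no homotopy above a fixed degree, and
\begin{equation}\label{eq:trunc}
\pi_iE(X)\simeq\pi_i(\tau_{\le n}E)(X)\qquad\text{for } n\ge i+\dim X.
\end{equation}

Let $O$ be an orbit and $O/G=\Spec K$.
For a presheaf $E$ on $\Sm_k^G$, define a presheaf on $\Sm_K$ by
\[ (r_OE)(Y)=E(O\times_KY). \]
The functor $r_O$ preserves sheaves and commutes with the singular construction.
If $Y$ is henselian local, then $O\times_KY$ is a local $G$-scheme.
Hence $r_O$ commutes with sheafification, with homotopy sheaves and with $L_\mot$, both stably and unstably.

\begin{lemma}\label{lemm:linear}
Every local $G$-scheme $U$ is the henselization of a $G$-vector bundle $T\to u$ along its zero section.
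\end{lemma}
\begin{proof}
We may assume that $U=\Spec A$ is connected, with maximal ideal $\mathfrak m$ and residue field $L$.
The henselian ring $A^G$ has a coefficient field containing $k$, isomorphic to $L^G$.
It is contained in a unique coefficient field of $A$, which is therefore stable under $G$.
By averaging, split $\mathfrak m\to\mathfrak m/\mathfrak m^2$ equivariantly and $L$-linearly.
The resulting map from $U$ to its tangent space induces an isomorphism of henselizations.
\end{proof}

Scalar multiplication shows that $E(T)\simeq E(u)$ for any $\A^1$-invariant $E$.
Write $U=G\times_DU_0$ with $U_0$ connected.
We say that $U$ has \emph{constant inertia} if the inertia group $I\subset D$ acts trivially on $U_0$.
In this case $T$ descends to $u/G=\Spec K$, so $U\simeq u\times_K(\A^d_K)^h_0$.
Non-equivariant Gersten injectivity \cite[Corollary 6.2.4]{CTHK97}, applied to $r_uE$, then shows that
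\begin{equation}\label{eq:classical}
\text{$\pi_iE(U)\to\pi_iE(\xi)$ is injective for $E \in \SHG$, where $\xi$ is the generic orbit of $U$.}
\end{equation}

\begin{lemma}\label{lemm:detect}
An object $E\in\SHG$ vanishing on all orbits is zero.
If $E$ is connective on all orbits, then it is connective for the homotopy $t$-structure.
\end{lemma}
\begin{proof}
We show that $E(U)=0$ by induction on the order of the inertia group $I$ of $u$.
Put $U'=G\times_DU_0^I$.
This has constant inertia, so $E(U')=0$ by \eqref{eq:classical}.
Let $T''\subset T$ be the invariant complement of the tangent space of $U'$.
Then $U\to U'\times_uT''$ is a limit of Nisnevich neighborhoods of $U'$.
In both schemes, all points outside $U'$ have smaller inertia groups.
So $E$ vanishes on both complements of $U'$, by induction and \eqref{eq:dim}.
Excision gives $E(U)\simeq E(U'\times_uT'')\simeq E(U')=0$.
For the second statement, apply the first to $\tau_{\le-1}E$.
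\end{proof}

\section{Borel cohomology}\label{sec:borel}
Let $\mathcal C_G$ be the category of $\A^1$-invariant Nisnevich sheaves of spectra on the smooth $G$-schemes with \emph{free} action.
Free local $G$-schemes have constant inertia, so the analogue of \eqref{eq:classical} holds for all of them.
It follows that the standard $t$-structure restricts to $\mathcal C_G$; the formal argument is recalled at the start of \S\ref{sec:app}.
Let $\mathcal H_G$ be the heart, which consists of the strictly $\A^1$-invariant sheaves.
Write $\HI(K)$ for the corresponding category of sheaves on $\Sm_K$.

As $O$ ranges over the free orbits, the functors $r_O:\mathcal H_G\to\HI(K)$ are exact and jointly conservative.
It follows from the non-equivariant case \cite{Mor05,Mor12} that $\Omega_{\Gm}$ is $t$-exact on $\mathcal C_G$.
So the contraction $F\mapsto F_{-1}$ is an exact endofunctor of $\mathcal H_G$.
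Its left adjoint is $F\tw1=\upi_0L_\mot(\Gm\wedge F)$.
Both functors commute with $r_O$, and we denote their iterates by $F_{-q}$ and $F\tw q$.
By a triangle identity, the cokernel of $F_{-q}\tw q\to F$ has vanishing $q$-fold contraction.

Let $Y$ be free and $O\subset Y$ an orbit of codimension $c$.
By Lemma \ref{lemm:linear} and excision, the local cohomology of $F$ at $O$ is $F_{-c}(O)$, placed in degree $c$.
The coniveau spectral sequence on $Y/G$ thus gives:
\begin{enumerate}[(P1)]
\item Restriction of $F(Y)$ to a dense open subscheme is injective.
\item If $F_{-q}=0$, then $H^c(Y,F)=0$ for $c\ge q$.
\item Removing a closed subset of codimension $\ge c+2$ does not change $H^c(Y,F)$.
\end{enumerate}

We use the Borel construction of \cite{Tot99,MV99}.
Let $P_m$ be the free locus in the sum of $m$ copies of the regular representation; its complement has codimension $\ge m$.
For $E\in\mathcal C_G$ bounded above and any essentially smooth $G$-scheme $X$, put
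\[ E^\bor(X)=\lim_mE(X\times P_m),\qquad H^c_G(X,F)=\pi_{-c}F^\bor(X). \]
By (P3) and homotopy invariance, each homotopy group of this tower stabilizes, uniformly in $X$.
Hence $E^\bor$ is a bounded above object of $\SHG$, the formula is compatible with continuity, and $E^\bor$ agrees with $E$ on free schemes.
Since $u$ is a retract of $U$, the groups
\[ \tilde H^c_G(U,F)=\ker\bigl(H^c_G(U,F)\to H^c_G(u,F)\bigr) \]
have long exact sequences in $F$.

\begin{theorem}\label{thm:borel}
Let $G$ be any finite group, $U$ a local $G$-scheme and $F\in\mathcal H_G$.
Then $\tilde H^c_G(U,F)=0$ for all $c>0$.
\end{theorem}

We begin the proof with its geometric part.

\begin{lemma}\label{lemm:finite}
Let $u=\Spec L$ be a connected orbit with $L^G=k$ and inertia group $I$.
Let $T\to u$ be a $G$-vector bundle of rank $d\ge1$ and $(X,x)\to(T,0)$ an affine equivariant \'etale neighborhood of the zero section.
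Let $Z\subset X^I$ be closed and invariant, with $\dim Z<\dim T^I$.
Then there is a finite equivariant $u$-morphism $\varphi:X\to T$ which vanishes at $x$, is \'etale at all of its zeros, and has no zeros on $Z\setminus x$.
\end{lemma}
\begin{proof}
By Noether normalization, choose a finite invariant map $\pi:X\to\A^d_k$.
The equivariant $u$-morphisms $X\to T$ vanishing at $x$ form a finite module $M$ over $\mathcal O(\A^d)$.
Choose generators $s_1,\dots,s_r$, with $r\ge d$.
We claim that for $n$ large and general polynomials $f=(f_1,\dots,f_r)$ of degree $\le n$, the map
\[ \varphi=\sum_jf_j(\pi)s_j \]
has the required properties.
As $k$ is infinite, we may check this over $\bar k$.
There $X$ splits into pieces permuted simply transitively by $G/I$.
Restricting to one of them, we may assume that $k=L$ is algebraically closed and $G=I$.

\textbf{Zeros.}
Let $y\ne x$ be a closed point with stabilizer $H$.
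Since $X$ is \'etale over $T$, we have $\dim X^H=\dim T^H$, and $T_yX\simeq T$ as representations of $H$.
By averaging, the map
\[ M\to T^H\oplus\Hom_H(T_yX,T),\qquad s\mapsto(s(y),d_ys) \]
is surjective.
It remains so on our family if $n\ge1$, since only the $1$-jets of the $f_j$ at $\pi(y)$ matter.
Thus the condition $\varphi(y)=0$ has codimension $\dim T^H$ in the space of all $f$.
Requiring in addition that $d_y\varphi$ be singular raises the codimension.
Counting dimensions for each $H$, we find that a general $\varphi$ is \'etale at its zeros other than $x$, and has none on $Z\setminus x$.
It is also \'etale at $x$, because $M\to\Hom_G(T_xX,T)$ is surjective.

\textbf{Finiteness.}
Let $\bar X\to\PP^d$ be the normalization of $\PP^d$ in $X$.
Let $t$ be the equation of the hyperplane at infinity, and $\partial=\bar X\setminus X$ its zero locus on $\bar X$.
Put
\[ B=\Bigl\{(y,[\lambda])\in X\times\PP^{r-1}:\sum_j\lambda_js_j(y)=0\Bigr\}. \]
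For $y\neq x$ with stabilizer $H$ the vectors $s_j(y)$ span $T^H$, so $\dim B\le r-1$.
If $\bar B$ is the closure in $\bar X\times\PP^{r-1}$, then $\dim(\bar B\setminus B)\le r-2$.
Consequently the pairs $(y,\lambda)\in\partial\times\A^r$ with $\lambda=0$ or $(y,[\lambda])\in\bar B$ form a set of dimension $\le r-1$.
The degree $n$ parts of the $f_j$ can take arbitrary values at any given point of $\partial$.
Hence, for general $f$, they define a morphism $\partial\to\PP^{r-1}$ whose graph misses $\bar B$.

Choose $e\ge0$ such that each $t^es_j$ extends to a section of $T\otimes\mathcal O(e)$ on $\bar X$.
The coordinates of $t^e\sum_j\lambda_js_j$ define an ideal sheaf on $\bar X\times\PP^{r-1}$ whose zero set lies in $\bar B\cup(\partial\times\PP^{r-1})$.
On the complement of $\bar B$, this ideal therefore contains $t^b$ for some $b$.
The integers $e$ and $b$ do not depend on $n$.
Take $n>b$.

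Consider a point of $X$ over a discretely valued field which specializes to $\partial$.
Let $a>0$ be the valuation of $t$, in a local trivialization of $\mathcal O(1)$.
The vector $\lambda=t^nf(\pi)$ is integral and primitive, and our point together with $[\lambda]$ specializes outside $\bar B$.
So some coordinate of $t^{e+n}\varphi$ has valuation $\le ba$, and the same coordinate of $\varphi$ has negative valuation.
By the valuative criterion $\varphi$ is proper.
Being affine, it is finite.
\end{proof}

By a \emph{homotopy module} we mean a sequence $F_*$ in $\mathcal H_G$ with isomorphisms $F_n\simeq(F_{n+1})_{-1}$.
As $\Omega_{\Gm}$ is $t$-exact, these form the heart of the category of $\Gm$-spectra in $\mathcal C_G$.
The Hopf map $\eta$ and the hyperbolic form $h\in GW(k)$ act on them.
A homotopy module determines an object of $\SH(P_m/G)$.
For $m$ large, $H^c_G(X,F_0)$ is the cohomology of the smooth $P_m/G$-scheme $X_m=(X\times P_m)/G$ with coefficients in this object.

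We can therefore use the Gysin maps of \cite{DJK21}.
A finite equivariant map $\varphi:X\to X'$ of smooth schemes, together with an equivariant isomorphism $\alpha$ between the tangent bundle of $X$ and the pullback of that of $X'$, gives
\[ \varphi_*:H^c_G(X,F_0)\to H^c_G(X',F_0). \]
This is additive in $X$ and commutes with smooth base change.
If $\varphi$ is \'etale, then $\varphi_*(a)$ is the usual transfer of $\epsilon a$, where $\epsilon$ is the automorphism of the sphere spectrum over $X_m$ which compares $\alpha$ with $d\varphi$.

\begin{lemma}\label{lemm:rigid}
If a homotopy module $F_*$ is killed by $nh$ for some $n\ge1$, then $\tilde H^c_G(U,F_0)=0$ for all $c$ and all local $G$-schemes $U$.
\end{lemma}
\begin{proof}
We argue for all $k$ and $G$ at once, by induction on the order of the inertia group $I$ of $u$, and then on $\dim U$.
If $U=G\times_DU_0$, we may replace $G$ by $D$ and $F_*$ by $F_*(G\times_D-)$.
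So assume that $u=\Spec L$ is connected.
Extending the base field, assume also that $L^G=k$.

\textbf{Constant inertia.}
Here $U=u\times(\A^d)^h_0$.
The functor $Y\mapsto H^c_G(u\times Y,F_0)$ on $\Sm_k$ is represented by an object of $\SH(k)$ killed by $nh$, namely a direct image along $u_m\to\Spec k$.
By the rigidity theorem of \cite{AD18}, a spectrum killed by a form of non-zero rank takes the same values on $(\A^d)^h_0$ and on its closed point.
This settles the present case.

\textbf{Non-constant inertia.}
Let $a\in\tilde H^c_G(U,F_0)$.
Write $U=T^h_0$ and extend $a$ to an affine \'etale neighborhood $(X,x)$ of $0$ in $T$.
By the first case $a$ vanishes on $U^I$.
Refining $X$, we may assume that $X^I$ is connected and that $a|_{X^I}=0$.

There is a closed invariant subset $Z\subsetneq X^I$ such that $a$ vanishes on $X^h_z$ for each orbit $z\subset X^I\setminus(Z\cup x)$.
If $T^I=0$, take $Z=\emptyset$.
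Otherwise, the henselization of $X$ at the generic point of $X^I$ has smaller dimension than $U$, so $a$ vanishes on it by induction.
Thus $a$ vanishes on an \'etale $X$-scheme which has an equivariant section over a dense open subset of $X^I$.
Take for $Z$ the complement of this subset.

Choose $\varphi:X\to T$ as in Lemma \ref{lemm:finite}.
The tangent bundles of $X$ and $T$ are both pulled back from the bundle $T$ on $u$, so $\varphi_*a$ is defined.
By homotopy invariance it is pulled back from $u$.
Write $\varphi^{-1}(0)=x\amalg z_1\amalg\dots\amalg z_s$ as a union of orbits.
The base change of $\varphi$ to $T^h_0$ is finite \'etale, with pieces
\[ X^h_x\simeq T^h_0,\qquad X^h_{z_j}\simeq T^h_0\times_uz_j. \]
The restriction of $\varphi_*a$ to $T^h_0$ is the sum of the transfers of $\epsilon a$ from these pieces.
On $X^h_{z_j}$ the class $\epsilon a$ is pulled back from $z_j$.
Indeed, it is zero if $z_j\subset X^I$, and otherwise $z_j$ has a smaller inertia group, so that the inductive hypothesis applies.
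By base change, its transfer is pulled back from $u$.
It follows that the remaining term $\epsilon a|_{X^h_x}$ is pulled back from $u$ as well.
It restricts to zero on $x$, so it is zero.
Hence $a$ vanishes on $U=X^h_x$.
\end{proof}

\begin{lemma}\label{lemm:stable}
If $F_*$ is any homotopy module, then $\tilde H^c_G(U,F_0)=0$ for $c>0$.
\end{lemma}
\begin{proof}
Let $n=|G|$.
Applying Lemma \ref{lemm:rigid} to the kernel and cokernel of $nh:F_*\to F_*$, we see that $nh$ acts invertibly on $\tilde H^c_G(U,F_0)$.
Let $p:G\times U\to U$ be the projection.
Then $p_*p^*$ is multiplication by the endomorphism $\tau$ of the sphere spectrum over $P_m/G$ obtained by transferring $1$ from $P_m$.
Over every residue field, $\tau$ becomes an element of rank $n$ in the Grothendieck--Witt ring, and so $h\tau-nh$ becomes zero.
By continuity it vanishes on the strata of a finite stratification of $P_m/G$, and by localization it is nilpotent.
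Thus $h\tau$ acts invertibly on $\tilde H^c_G(U,F_0)$, and $p^*$ embeds this group in $H^c_G(G\times U,F_0)$.
The latter vanishes for $c>0$, because $G\times U$ is a disjoint union of free local $G$-schemes.
\end{proof}

It remains to compare arbitrary sheaves with homotopy modules.
The functor $F_*\mapsto F_0$ has a left adjoint, given by $F^\st_n=\operatorname{colim}_j(F\tw{n+j})_{-j}$.
Let $F_*^\tr$ be the cokernel of $\eta$ on $F^\st_*$.
The functors $F\mapsto F^\st_0$ and $F\mapsto F_0^\tr$ preserve sums and cokernels, and commute with $r_O$.
Put
\[ \bar F=\coker\bigl((F\tw1)_{-2}\tw2\to F\tw1\bigr). \]
This is the largest quotient of $F\tw1$ with vanishing double contraction.

\begin{lemma}\label{lemm:deloop}
For $F\in\mathcal H_G$, the following maps are isomorphisms:
\begin{enumerate}
\item $F\tw2\to(F\tw2)^\st_0$;
\item $\bar F\to\bar F^\tr_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
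Applying the functors $r_O$, we reduce to the same statements in $\HI(K)$, with $K$ a field of characteristic $0$.
This category is generated by the sheaves $F_X=\upi_0L_\mot\Sigma^\infty X_+$, for $X\in\Sm_K$.

(1) We may take $F=F_X$.
Let $q\ge2$ and $\mathcal X=S^2\wedge\Gm^{\wedge q}\wedge X_+$.
By the $\PP^1$-suspension theorem \cite[Theorem 1]{ABH23}, the fiber of $\mathcal X\to\Omega_{\PP^1}\Sigma_{\PP^1}\mathcal X$ is weakly $S^3\wedge\Gm^{\wedge2q}$-cellular, and in particular $3$-connective.
So this map is an isomorphism on $\upi_2$.
By Morel's theorems on simplicial suspension and contraction \cite[Chapter 6]{Mor12}, the induced map is $F\tw q\to(F\tw{q+1})_{-1}$.
The claim follows by contracting and passing to the colimit.

(2) The homotopy modules killed by $\eta$ are exactly those with Voevodsky transfers \cite{Deg13}.
Together with the cancellation theorem \cite{Voe10}, this identifies $M\to M_0^\tr$ with the universal map from $M$ to a homotopy invariant sheaf with transfers.

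\textbf{Injectivity.}
Write $f_n$ and $s_n$ for effective covers and slices of $S^1$-spectra.
Levine constructs a tower for $s_1E$, by taking degreewise Postnikov towers of the simplicial spectra $(s_1E)^{(1)}(Y,\bullet)$ of the homotopy coniveau tower.
He proves that its layers are Eilenberg--Mac Lane spectra of effective motives \cite[Theorem 2 and \S9]{Lev10}; see also \cite[proof of Theorem 4.5]{Bac20}.
Take $E=\bar F$.
As $\bar F_{-2}=0$, we have $s_1\bar F=f_1\bar F$.
The terms of the simplicial spectrum are filtered colimits of the cohomology spectra of $\bar F$ with nowhere dense supports in $Y\times\Delta^j$.
By purity these are concentrated in cohomological degree $1$.
So the tower has a single layer, and $N=\upi_0f_1\bar F$ admits transfers.

The map $N\to\bar F$ is an isomorphism on contractions.
By adjunction $F\tw1\to\bar F$ lifts to $N$, and the lift factors through $\bar F$ because $N_{-2}=0$.
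Thus $\bar F$ embeds in a homotopy invariant sheaf with transfers, and $\bar F\to\bar F_0^\tr$ is injective.

\textbf{Surjectivity.}
We use an argument of Bass--Tate type.
Since $\bar F$ is a quotient of a sum of sheaves $M=F_X\tw1$, it suffices to show that $Q=\coker(M\to M^\tr_0)$ vanishes on all finitely generated fields $L/K$.
Here $M_0^\tr$ is the zeroth Suslin homology sheaf of $\Gm\wedge X_+$.
So $M_0^\tr(L)$ is generated by symbols $\tr_{L'/L}(\{\theta\}\cdot y)$, with $L'/L$ finite, $\theta\in L'^\times$ and $y\in X(L')$.
These are additive in $\theta$.

Suppose that $\theta\ne0,1$ is a primitive element of $L'/L$, defining a closed point $z\in\A^1_L$.
Consider
\[ \beta=\tr_{L'/L}(\{t-\theta\}\cdot y)\in M^\tr_0(\A^1_L\setminus z). \]
If $R$ is the henselization at $z$, then $R\otimes_LL'=R\times R'$ with $t-\theta$ invertible in $R'$.
Over the fraction field of $R$, the class $\beta$ is therefore the sum of a class from $M$ and a class regular on $R$.
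Hence its image in $Q$ extends to $\A^1_L$, and is constant.
Comparing $t=0$ with $t=1$, we find that the symbol for $\theta/(\theta-1)$ vanishes in $Q(L)$.
The elements $\theta/(\theta-1)$ run through all primitive elements other than $0$ and $1$.
These generate $L'^\times$, since they form a dense open subset of the $L$-vector space $L'$.
So $Q(L)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:borel}.]
Abbreviate $\tilde H^c(F)=\tilde H^c_G(U,F)$.

\textbf{Case $c\ge2$.}
Put
\[ R=\ker(F_{-2}\tw2\to F),\qquad F'=\coker(R_{-2}\tw2\to F_{-2}\tw2). \]
By Lemma \ref{lemm:deloop}(1) and right exactness, $F'\simeq(F')^\st_0$.
So $\tilde H^c(F')=0$ by Lemma \ref{lemm:stable}.
The kernel and cokernel of $F'\to F$ have vanishing double contraction.
By (P2), the map $\tilde H^c(F')\to\tilde H^c(F)$ is surjective.

\textbf{Case $c=1$.}
By the first case, $\tilde H^1$ is right exact.
For any $M\in\mathcal H_G$ it vanishes on $M\tw2$ and on $\bar M$, by Lemmas \ref{lemm:deloop} and \ref{lemm:stable}.
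It therefore vanishes on every $M\tw1$.
By (P2) it also vanishes on the cokernel of $F_{-1}\tw1\to F$.
Hence it vanishes on $F$.
\end{proof}

\begin{corollary}\label{cor:borel}
Let $E\in\mathcal C_G$ be bounded above, and let $U$ be a local $G$-scheme with generic orbit $\xi$.
Then $\pi_i\widetilde{E^\bor}(U)\simeq\tilde H^0_G(U,\upi_iE)$, and this group injects into $\pi_iE^\bor(\xi)$.
\end{corollary}
\begin{proof}
Only finitely many layers of the Postnikov tower of $E$ contribute to a given degree, so the isomorphism follows from Theorem \ref{thm:borel}.
By (P1), $H^0_G(U,\upi_iE)$ injects into $H^0_G(\xi,\upi_iE)$.
The resulting injection factors through $\pi_iE^\bor(\xi)$.
\end{proof}

\section{Isotropy separation}\label{sec:isotropy}
We now resolve an arbitrary theory by Borel theories of fixed loci.
This technique is standard in equivariant topology; for a motivic version see \cite{GH23}.
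What we need to control is its effect on connectivity.

Let $E\in\SHG$ be bounded above, let $H\subset G$, and put $W_H=N_G(H)/H$.
Define
\[ E_H(Y)=E(G/H\times_{W_H}Y),\qquad (R_HE)(X)=E_H^\bor(X^H), \]
for $Y$ a free $W_H$-scheme and $X$ a $G$-scheme.
Then $E_H\in\mathcal C_{W_H}$.
Taking fixed points preserves smoothness and Nisnevich squares, so $R_HE$ is a bounded above object of $\SHG$.
There is a natural map $E\to R_HE$.
If $O$ is an orbit with inertia group $J$, then $(R_HE)(O)=0$ unless $H$ is subconjugate to $J$.
If $H$ is conjugate to $J$, then $O^H$ is free and $O=G/H\times_{W_H}O^H$, so that $E(O)\simeq(R_HE)(O)$.

Call $E$ \emph{$n$-good} if $\widetilde{E_H^\bor}(U)$ is $n$-connective for every $H\subset G$ and every local $W_H$-scheme $U$.

\begin{lemma}\label{lemm:good}
If $E$ is connective on all orbits, then it is $0$-good.
If $E$ is $n$-good, then so is every $R_HE$.
\end{lemma}
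\begin{proof}
Under the first hypothesis each $E_H$ is a connective sheaf, by \eqref{eq:classical}.
Now apply Corollary \ref{cor:borel}.

For the second statement, let $J\subset G$ and $S=(G/J)^H$.
This set has a left action of $W_H$ and a free right action of $W_J$.
For a free $W_J$-scheme $Y$ we have $(G/J\times_{W_J}Y)^H=S\times_{W_J}Y$.
So for any $W_J$-scheme $X$, with $P_m$ formed for $W_J$,
\[ (R_HE)_J^\bor(X)=\lim_mE_H^\bor\bigl(S\times_{W_J}(X\times P_m)\bigr)\simeq E_H^\bor(S\times_{W_J}X). \]
The last equivalence follows from (P3) and homotopy invariance.
If $X=U$ is local, then $S\times_{W_J}U$ is a finite disjoint union of local $W_H$-schemes, whose closed orbits make up $S\times_{W_J}u$.
The claim follows.
\end{proof}

\begin{proposition}\label{prop:positive}
Let $E\in\SHG$ and let $U$ be a local $G$-scheme.
\begin{enumerate}
\item If $E$ is connective on all orbits, then $E(U)$ is $(-\nu(G))$-connective.
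\item If every subgroup of $G$ is normal, then the map in Theorem \ref{thm:main}(2) is injective.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Reductions.}
We use induction on $|G|$.
By \eqref{eq:trunc} we may assume that $E$ is bounded above.
If $U=G\times_DU_0$ with $D\ne G$, apply the inductive hypothesis to $E(G\times_D-)$.
So assume that $U$ is connected.
Its inertia group $I$ is then normal in $G$.
By \eqref{eq:classical} we may assume that $I\ne1$.

\textbf{Step 1:}
Write $U=T^h_0$ as in Lemma \ref{lemm:linear}.
For each subgroup $N\subset I$ which is normal in $G$, averaging over $N$ defines a $G$-equivariant idempotent $p_N:U\to U$ with image $U^N$.
These idempotents commute, since $p_Np_{N'}=p_{NN'}$.
Put
\[ \Phi_iE=\ker\Bigl(\pi_iE(U)\to\prod_{N\ne1}\pi_iE(U^N)\Bigr), \]
with $N$ running through the non-trivial such subgroups.
This is the image of the natural idempotent $\prod_{N\ne1}(1-p_N^*)$.
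Hence $\Phi_*$ takes fiber sequences to long exact sequences.
Since $u\subset U^I$, we have $\Phi_iE\subset\pi_i\tilde E(U)$.

Each $U^N$ is a local $G/N$-scheme, to which the inductive hypothesis applies.
So for (1) it suffices to show that $\Phi_iE=0$ for $i<-\nu(G)$.
For (2) it suffices to show that $\Phi_0E$ injects into $\pi_0E(\xi)$, where $\xi$ is the generic point of $U$.

\textbf{Step 2:}
Suppose that $H\subset G$ has a non-trivial core $N$.
Either $H\not\subset I$ and $U^H$ is empty, or $N\subset I$ and $p_N$ restricts to the identity on $U^H$.
In both cases $\Phi_*R_HE'=0$ for every bounded above $E'$.

\textbf{Step 3:}
Let $\nu=\nu(G)$.
Define the \emph{height} of $H$ as the maximal length of a chain of subgroups from $1$ to $H$.
If $H$ has trivial core, its height is at most $\nu$.
For $0\le j\le\nu$, let $\mathcal F_j$ be the set of conjugacy classes of subgroups with trivial core and height $j$.
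List the remaining conjugacy classes by increasing order, as singletons $\mathcal F_{\nu+1},\dots,\mathcal F_s$.
If $H\in\mathcal F_j$ is subconjugate to $J\in\mathcal F_i$ and $i\le j$, then $H$ and $J$ are conjugate.
Set
\[ E^{(0)}=E,\qquad E^{(j+1)}=\fib\Bigl(E^{(j)}\to\prod_{H\in\mathcal F_j}R_HE^{(j)}\Bigr). \]
By induction on $j$, the object $E^{(j)}$ vanishes on all orbits with inertia group in some $\mathcal F_i$, $i<j$.
Thus $E^{(s+1)}=0$ by Lemma \ref{lemm:detect}.
Step 2 now gives $\Phi_*E^{(\nu+1)}=0$.

\textbf{Step 4:}
In the situation of (1), Lemma \ref{lemm:good} shows inductively that $E^{(j)}$ is $(-j)$-good.
As $U^H$ is either empty or a local $W_H$-scheme with closed orbit $u$, we get $\Phi_iR_HE^{(j)}=0$ for $i<-j$.
The long exact sequences for $j=\nu,\dots,0$ yield $\Phi_iE=0$ for $i<-\nu$.

In the situation of (2) we have $\nu=0$, so $\Phi_0E\simeq\Phi_0R_1E$.
By Corollary \ref{cor:borel} this group injects into $\pi_0(R_1E)(\xi)$.
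The injection factors through $\pi_0E(\xi)$, as required.
\end{proof}

\section{Counterexamples}\label{sec:counter}
Fix an elliptic curve $C$ over $k$.
For a finite $G$-set $S$, let
\[ A_S(X)=\Z[\Hom^G(X,S\times C)] \]
when $X/G$ is connected, and extend additively to disjoint unions.
This is an equivariant version of the sheaf in \cite[\S2]{Lev10}.
It is $\A^1$-invariant, and it inverts dense open immersions because rational maps from smooth schemes to $C$ are morphisms.
It therefore takes Nisnevich squares to cartesian squares of spectra.
So $A_S$, viewed as a presheaf of discrete spectra, belongs to $\SHG$.

\begin{proposition}\label{prop:negative}
If $G$ has a non-normal subgroup, then there is $E\in\SHG$ such that $\upi_0E$ is not $\A^1$-invariant.
\end{proposition}
\begin{proof}
Let $H_0\subset G$ be non-normal.
There is an irreducible representation $V$ over $k$ with $0\ne V^{H_0}\ne V$.
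Otherwise $k[G]^{H_0}$ would be a subrepresentation, and every conjugate of $H_0$ would fix $\sum_{g\in H_0}g$, whose stabilizer is $H_0$.
Choose $H\supset H_0$ maximal with $V^H\ne0$.
Every point of $V^H\setminus0$ has inertia group $H$.
Since $V^H$ is not a subrepresentation, $N=N_G(H)$ is a proper subgroup.

Put $A=A_{G/N}$ and $B(X)=A(G\times_NX^H)$.
Both lie in $\SHG$.
Let $E$ be the cofiber of the restriction map $A\to B$, so that $Q=\upi_0E$ is the cokernel sheaf.

\textbf{Step 1:} The sheaf $Q$ vanishes on every $G$-scheme over $V\setminus0$.
It suffices to check this on a local $G$-scheme $U'$.
If $U'^H$ is empty, then $B(U')=0$.
Otherwise we can write $U'=G\times_DU'_0$ with $U_0'$ connected and with inertia group exactly $H$.
Then $G\times_NU'^H=G\times_D(U'_0)^H$, which is a retract of $U'$ by Lemma \ref{lemm:linear}.
So $A(U')\to B(U')$ is surjective.

\textbf{Step 2:} Let $U=V^h_0$.
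As $U$ has a $G$-fixed point and $G/N$ has none, $A(U)=0$.
Hence
\[ Q(U)=B(U)=\Z[\Hom^N(U^H,G/N\times C)]. \]
Take a non-constant $N$-invariant polynomial on $V^H$ vanishing at $0$, and compose it with an isomorphism $(\A^1)^h_0\simeq C^h_0$.
This gives a non-constant $N$-invariant map $f:U^H\to C$ with $f(0)=0$.
The element $\beta=[(N,f)]-[(N,0)]$ of $Q(U)$ is non-zero, and its restriction to the origin is zero.

\textbf{Step 3:} Extend $\beta$ to an \'etale neighborhood $X\to V$ with a single point over $0$.
Let $X'\to V\times\A^1$ be its base change along $(v,t)\mapsto tv$.
This is \'etale, and an isomorphism over $0\times\A^1$.
By Step 1 and the sheaf property, $Q(V\times\A^1)\simeq Q(X')$.
So the pullback of $\beta$ to $X'$ defines a section of $Q$ on $V\times\A^1$.
By Step 2 this section is zero at $t=0$ and non-zero at $t=1$.
\end{proof}

\begin{proposition}\label{prop:sharp}
Let $G=G_1\times\dots\times G_r$, where $G_i$ is non-abelian of order $p_iq_i$ and the $2r$ primes $p_i<q_i$ are distinct.
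Then $\nu(G)=r$, and there is $E\in\SHG$ which is connective on all orbits and has $\upi_{-r}E\ne0$.
\end{proposition}
\begin{proof}
Let $H_i\subset G_i$ have order $p_i$.
It is its own normalizer, and its conjugates are the only non-normal subgroups of $G_i$.
Every subgroup of $G$ is a product of subgroups of the $G_i$.
It follows that $\nu(G)=r$.

For $E'\in\SHG$, let $(L_iE')(X)$ be the total fiber of $E'$ applied to the square
\[
\begin{CD}
G_i\times_{H_i}X^{G_i} @>>> G_i\times_{H_i}X^{H_i}\\
@VVV @VVV\\
X^{G_i} @>>> X.
\end{CD}
\]
The $L_i$ are commuting endofunctors of $\SHG$.
Put $H=\prod_iH_i$ and $E=L_1\cdots L_rA_{G/H}$.

Let $X$ be an orbit with inertia group $J$.
If $p_i$ divides $|J|$, both vertical maps in the $i$-th square are isomorphisms.
If not, all of its corners except $X$ are empty.
So $E(X)$ is either $0$ or $A_{G/H}(X)$, and is connective.

Let $V_i$ be the reduced permutation representation on $G_i/H_i$, so that $V_i^{G_i}=0\ne V_i^{H_i}$.
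Put $U=(\prod_iV_i)^h_0$.
In the cube computing $E(U)$, any term involving the bottom row of one of the squares vanishes, because $G/H$ has no $G_i$-fixed point.
Hence $\Sigma^rE(U)$ is the total fiber of the cube of abelian groups
\[ \Z[C(U_S)],\qquad U_S=\Bigl(\prod_{i\in S}V_i^{H_i}\Bigr)^h_0,\qquad S\subset\{1,\dots,r\}. \]
Thus $\pi_{-r}E(U)$ consists of the elements of $\Z[C(U^H)]$ which vanish on $U_S$ for every proper subset $S$.
Choose non-constant pointed maps $f_i:U_{\{i\}}\to C$ and pull them back to $U^H$.
The product $\prod_i([f_i]-[0])$ in the group ring is a non-zero element of this kind.
\end{proof}

\section{Applications}\label{sec:app}
We deduce the theorems of \S\ref{sec:main}, beginning with the stable statements.

\begin{proof}[Proof of Theorem \ref{thm:shift}.]
The motivic localization of a connective sheaf is connective on orbits, since these have dimension $0$.
So (1) follows from Proposition \ref{prop:positive}(1).
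For (2), take $G$ and $E$ as in Proposition \ref{prop:sharp}; suitable primes exist by Dirichlet's theorem.
By Lemma \ref{lemm:detect}, $E$ is built from the objects $L_\mot\Sigma^\infty X_+$ by colimits and extensions.
These sheaves are all $(-r)$-connective by (1).
They cannot all be $(1-r)$-connective, since $E$ is not.
\end{proof}

\begin{proof}[Proof that (1)--(5) of Theorem \ref{thm:main} are equivalent.]
Proposition \ref{prop:positive}(2) says that (1) implies (2).
The next two implications are formal, and go as in \cite{Mor05} and \cite[Proposition 3.2]{Bac23}.
If $E$ is a connective sheaf, then $L_\mot E$ is connective on orbits.
So (2), applied to its shifts, implies (3).
Assume (3), let $E\in\SHG$, and let $E'$ be its connective cover as a sheaf.
Then $L_\mot E'$ is connective and maps to $E$, so $E'\to L_\mot E'$ has a retraction.
Thus $E'$ is $\A^1$-invariant, which proves (4).
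Clearly (4) implies (5), and (5) implies (1) by Proposition \ref{prop:negative}.
\end{proof}

For the unstable statement we prove somewhat more, including a Hurewicz theorem.

\begin{proposition}\label{prop:unstable}
Suppose that every subgroup of $G$ is normal.
Let $\mathcal X$ be an $n$-connective pointed sheaf of spaces on $\Sm^G_k$, with $n\ge2$.
Then $L_\mot\mathcal X$ is $n$-connective, all of its homotopy sheaves are strictly $\A^1$-invariant, and $\upi_nL_\mot\mathcal X\simeq\upi_nL_\mot\Sigma^\infty\mathcal X$.
\end{proposition}
\begin{proof}
Call a pointed $\A^1$-invariant sheaf $\mathcal Y$ \emph{weakly $j$-connective} if $r_O\mathcal Y$ is $j$-connective for every orbit $O$.

\textbf{Step 1:} If $\mathcal Y$ is weakly $j$-connective and $U=T^h_0$ is local of dimension $d$, then $\mathcal Y(U)$ is $(j-d^2)$-connective.
This is clear for $d=0$.
For $d>0$, induction and \eqref{eq:dim} show that $\mathcal Y(U\setminus u)$ is $(j-d^2)$-connective.
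So for $i<j-d^2$, every element of $\pi_i\mathcal Y(U)$ lifts to
\[ \fib\bigl(\mathcal Y(U)\to\mathcal Y(U\setminus u)\bigr)\simeq\fib\bigl(\mathcal Y(T)\to\mathcal Y(T\setminus u)\bigr). \]
It therefore comes from $\pi_i\mathcal Y(T)=\pi_i\mathcal Y(u)$, which is trivial.

\textbf{Step 2:} The sheaf $\mathcal Y_n=L_\mot\mathcal X$ is weakly $n$-connective, by the non-equivariant connectivity theorem \cite[Theorem 6.38]{Mor12}.
Suppose that $j \ge n$ and that $\mathcal Y_j$ is weakly $j$-connective.
Then $L_\mot\Sigma^\infty\mathcal Y_j$ is $j$-connective on orbits, and hence is a $j$-connective sheaf by Theorem \ref{thm:shift}.
Its $j$-th homotopy sheaf $F_j$ is strictly $\A^1$-invariant by Theorem \ref{thm:main}(4).
We obtain a fiber sequence of $\A^1$-invariant sheaves
\[ \mathcal Y_{j+1}\to\mathcal Y_j\to K(F_j,j). \]
After applying any $r_O$, the second map is an isomorphism on $\upi_j$, by Morel's simplicial suspension theorem \cite[Chapter 6]{Mor12}.
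So $\mathcal Y_{j+1}$ is weakly $(j+1)$-connective, and we can continue.

\textbf{Step 3:} On a local $G$-scheme $U$, these give fiber sequences $\mathcal Y_{j+1}(U)\to\mathcal Y_j(U)\to K(F_j(U),j)$.
By Step 1, the connectivity of $\mathcal Y_j(U)$ tends to infinity with $j$.
Descending from a large index, we find that every $\mathcal Y_j(U)$ is $j$-connective.
Hence the $\mathcal Y_j$ form the Whitehead tower of $L_\mot\mathcal X$, and $\upi_jL_\mot\mathcal X\simeq F_j$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}.]
Motivic localization always preserves connected sheaves \cite[\S2, Corollary 3.22]{MV99}.
Together with Proposition \ref{prop:unstable}, this shows that (1) implies (6).
Conversely, let $E$ be a connective sheaf of spectra.
Then $L_\mot E$ is the spectrum associated with the prespectrum $(L_\mot\Omega^\infty\Sigma^nE)_n$.
If (6) holds, its $n$-th term is $n$-connective, so $L_\mot E$ is connective.
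Thus (6) implies (3).
\end{proof}

\begin{thebibliography}{CTHK97}

\bibitem[ABH23]{ABH23}
Aravind Asok, Tom Bachmann, and Michael~J. Hopkins.
\newblock On $\mathbb P^1$-stabilization in unstable motivic homotopy theory.
\newblock arXiv:2306.04631.

\bibitem[AD18]{AD18}
Alexey Ananyevskiy and Andrei Druzhinin.
\newblock Rigidity for linear framed presheaves and generalized motivic cohomology theories.
\newblock {\em Adv. Math.}, 333, 2018. arXiv:1704.03483.

\bibitem[Bac20]{Bac20}
Tom Bachmann.
\newblock The zeroth $\mathbb P^1$-stable homotopy sheaf of a motivic space.
\newblock arXiv:2003.12021.

\bibitem[Bac23]{Bac23}
Tom Bachmann.
\newblock A $C_2$-equivariant Gabber presentation lemma.
\newblock arXiv preprint, October 2023.

\bibitem[Bel26]{Bel26}
Filippo Belfiori.
\newblock An equivariant version of Gabber's lemma.
\newblock arXiv:2609.21771.

\bibitem[CTHK97]{CTHK97}
Jean-Louis Colliot-Th\'el\`ene, Raymond~T. Hoobler, and Bruno Kahn.
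\newblock The Bloch--Ogus--Gabber theorem.
\newblock In {\em Algebraic $K$-theory (Toronto, 1996)}, Fields Inst. Commun. 16, pages 31--94. Amer. Math. Soc., 1997.

\bibitem[D\'eg13]{Deg13}
Fr\'ed\'eric D\'eglise.
\newblock Orientable homotopy modules.
\newblock {\em Amer. J. Math.}, 135, 2013. arXiv:1005.4187.

\bibitem[DJK21]{DJK21}
Fr\'ed\'eric D\'eglise, Fangzhou Jin, and Adeel~A. Khan.
\newblock Fundamental classes in motivic homotopy theory.
\newblock {\em J. Eur. Math. Soc.}, 23, 2021.

\bibitem[Gab94]{Gab94}
Ofer Gabber.
\newblock Gersten's conjecture for some complexes of vanishing cycles.
\newblock {\em Manuscripta Math.}, 85:323--343, 1994.

\bibitem[GH23]{GH23}
David Gepner and Jeremiah Heller.
\newblock The tom Dieck splitting theorem in equivariant motivic homotopy theory.
\newblock {\em J. Inst. Math. Jussieu}, 22, 2023.

\bibitem[HR\O18]{HRO18}
Jeremiah Heller, Charanya Ravi, and Paul~Arne \O stv\ae r.
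\newblock Rigidity for equivariant pseudo pretheories.
\newblock {\em J. Algebra}, 516:373--395, 2018.

\bibitem[Lev10]{Lev10}
Marc Levine.
\newblock Slices and transfers.
\newblock {\em Doc. Math.}, extra volume for A.~A. Suslin, 2010. Numbering as in arXiv:1003.1830.

\bibitem[Lur18]{Lur18}
Jacob Lurie.
\newblock {\em Spectral algebraic geometry}.
\newblock February 2018.

\bibitem[Mor05]{Mor05}
Fabien Morel.
\newblock The stable $\mathbb A^1$-connectivity theorems.
\newblock {\em $K$-Theory}, 35:1--68, 2005.

\bibitem[Mor12]{Mor12}
Fabien Morel.
\newblock {\em $\mathbb A^1$-algebraic topology over a field}.
\newblock Lecture Notes in Mathematics 2052. Springer, 2012.

\bibitem[MV99]{MV99}
Fabien Morel and Vladimir Voevodsky.
\newblock $\mathbb A^1$-homotopy theory of schemes.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 90:45--143, 1999.

\bibitem[Tot99]{Tot99}
Burt Totaro.
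\newblock The Chow ring of a classifying space.
\newblock In {\em Algebraic $K$-theory (Seattle, 1997)}, Proc. Sympos. Pure Math. 67, pages 249--281. Amer. Math. Soc., 1999.

\bibitem[Voe10]{Voe10}
Vladimir Voevodsky.
\newblock Cancellation theorem.
\newblock {\em Doc. Math.}, extra volume for A.~A. Suslin, 2010.

\end{thebibliography}

\end{document}
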